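\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Optimal Auctions with Contracts:\\ A Characterization and an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an auction with contracts, bidders sink hidden investments in quality before they bid. The auctioneer also benefits from quality and can tie the winner's transfer to it. Bu et al.\ (2026) introduced this model, found the best linear contract for standard auctions with many identically distributed bidders, and left open the joint design of the auction and the contract. We study the joint problem for any number of bidders with independent, non-identical types and for an arbitrary benefit from quality.

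We first extend Myerson's theorem. Suppose that, for each bidder, either no action's quality distribution is a mixture of the others, or the type distribution has a monotone hazard rate. Then the optimal revenue over all auctions and contracts is the maximum, over investment rules, of the expected highest virtual score minus the expected investment costs. With monotone hazard rates, it is attained by a second-price auction with a menu of contracts that \emph{pass through the quality benefit and subtract a royalty}.

Unlike Myerson's problem, this maximization cannot be carried out one type profile at a time. Our main result is a \emph{polynomial-time approximation scheme} for it. The scheme handles arbitrary finite type distributions, and its guarantee is multiplicative even when costs consume nearly all of the surplus. No fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$, even with two actions and a common cost. The algorithm also approximates the maximum of any separable, nondecreasing, convex piecewise-linear objective over single-item reduced forms.
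\end{abstract}

\section{Introduction}
Suppose a platform sells an ad slot. Each advertiser knows her own type and decides how much to spend on her ad before the auction opens. The platform cannot see this spending, and a loser does not recover it. The quality of the winning ad is observed afterwards, and it matters to both the advertiser and the platform. The platform therefore has two instruments: an auction that selects the winner, and a contract that pays her according to the realized quality.

\citet{bu2026} proposed this model and noted that it also describes concessions and innovation contests. For revenue maximization, they fix an auction in which the highest bid wins, take identically distributed bidders in a symmetric equilibrium, and optimize over a single linear contract. As the number of bidders grows, it becomes optimal to hand the platform's entire benefit from quality to the winner. They ask what happens when the auction is optimized as well, when the benefit is nonlinear, and when contracts are unrestricted.

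The obstacle is the sunk cost. In the setting of \citet{myerson1981}, revenue is linear in the winning probabilities, so the auctioneer can optimize separately at each type profile. Here a bidder who is more likely to win can be asked to invest more, so her contribution to revenue is \emph{convex} in her winning probability. It can then be optimal to treat identical bidders differently \citep{celik2009,gershkov2021}. For more than two asymmetric bidders, the general solution known for such nonlinear problems requires a regularity condition that makes first-order conditions sufficient \citep{andreyanov2026}. This leads to three questions.
\begin{enumerate}
\item How much revenue is attainable when both the auction and the contracts are unrestricted?
\item Which auction and which contracts attain it?
\item Can they be computed efficiently, without regularity conditions on the types?
\end{enumerate}

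\subsection{Our Results}
For the first question, give each bidder a \emph{score}: the surplus generated if she wins, with her type replaced by its ironed virtual value. Let $\Phi^*$ be the maximum, over rules that map each bidder's own type to an action, of
\[
\E[\text{highest positive score}]-\E[\text{total cost of all bidders' actions}].
\]
No mechanism earns more than $\Phi^*$. Some mechanism earns exactly $\Phi^*$ if each bidder has either statistically distinguishable actions or a monotone hazard rate (Theorem~\ref{thm:optimal}). The first alternative holds for any two actions with different quality distributions, which is the main case in \citet{bu2026}. If both alternatives fail, $\Phi^*$ may be unattainable (Appendix~\ref{app:example}).

For the second question, with monotone hazard rates the second-price auction is optimal once the single contract is replaced by a priced menu (Theorem~\ref{thm:spa}). A bidder of type $\theta$ selects the contract
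\[
T_\theta(q)=\Omega(q)-\frac{1-D(\theta)}{d(\theta)}\,v(q).
\]
Here $\Omega(q)$ is the auctioneer's benefit from quality $q$, the bidder's value is $\theta v(q)$, and $D$ and $d$ are the distribution function and density of her type. This holds for every number of bidders and every shape of $\Omega$.

The third question takes most of the work. For finite type distributions, we find investment rules worth at least $(1-\eps)\Phi^*$ in polynomial time for every fixed $\eps>0$. With distinguishable actions, this gives an exactly incentive-compatible mechanism that earns a $1-\eps$ fraction of the optimal revenue (Theorem~\ref{thm:ptas}). The numbers of bidders, types and actions are all part of the input. The two terms of $\Phi^*$ may agree up to an exponentially small fraction, so approximating them separately does not suffice. Finally, there is no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

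To our knowledge, both computational results are new even for the classical special case of auctions with participation costs.

\subsection{Related Work}
\paragraph{Auctions with contracts.}
Our model is that of \citet{bu2026}. They prove that second-price equilibria exist by using a potential function and threshold best responses. Our objective $\Phi$ is their potential, evaluated at virtual values and at the contract $\Omega$, and Lemma~\ref{lem:monotone} adapts their argument. In \citet{laffont1987} and \citet{mcafee1987}, effort is chosen after the winner is known, so losers waste nothing. The idea of weakening incentives in proportion to the inverse hazard rate comes from this literature. The menu in Theorem~\ref{thm:spa} works like the handicap auction of \citet{eso2007}. That a contract can enforce an action which is not a mixture of the others is also classical \citep{hermalin1991}.

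\paragraph{Pre-auction investments.}
\citet{celik2009} describe optimal auctions with participation costs by entry cutoffs and show that the cutoffs can be asymmetric. \citet{gershkov2021} find optimal symmetric auctions under hidden investments. \citet{andreyanov2024} treat identical firms whose quality is observed before allocation. They obtain an objective of the same form as $\Phi$, and solve the symmetric problem and cases with two firms. The closest work is \citet{andreyanov2026}, who allow many asymmetric bidders and revenue that is nonlinear in winning probabilities. They characterize the extreme reduced forms and find the optimal auction under a regularity condition. Their objectives need not be convex. For convex objectives, we determine what can be computed when no such condition is imposed.

\paragraph{Algorithms.}
Concave objectives can be optimized efficiently over the reduced forms of \citet{border1991}; see \citet{alaei2012}. Our objective has the opposite curvature. Approximation schemes are known for maximizing an expected maximum with no subtracted costs \citep{mehta2020,segev2021} and for the joint design of signals and auctions \citep{cai2024}. Subtracted costs can rule out any multiplicative guarantee: in batched search with a setup cost, deciding whether the optimum is positive is NP-hard \citep{dughmi2026}. \citet{gonczarowski2024} obtain a constant-factor approximation in a different model, where participation costs are private. Our proof uses the shifting technique \citep{hochbaum1985}, and geometric rounding as in scheduling \citep{afrati1999}.

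\subsection{Structure of This Paper}
Sect.~\ref{sec:prelim} gives the model. Sect.~\ref{sec:optimal} characterizes the optimal revenue and contracts. Sect.~\ref{sec:ptas} presents the approximation scheme, and Sect.~\ref{sec:hard} proves hardness. Sect.~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}
Write $[k]=\{1,\dots,k\}$ and $z_+=\max\{z,0\}$. Table~\ref{tab:notation} collects the main notation.

\paragraph{Bidder.}
There are $n$ risk-neutral bidders and one slot. Bidder $i$ has a private type $\theta^{(i)}$, drawn independently from a known distribution with support $\Theta^{(i)}\subseteq[0,B]$. Each distribution either has finite support or has a continuous positive density on a closed interval.

After learning her type, a bidder takes a hidden action $j\in[m]$ at a sunk cost $c_j$, where $0=c_1<\dots<c_m$. If she wins, a quality $q\in Q$ is drawn from a distribution $\mathbf{s}_j$ and observed. She then obtains the value $\theta v(q)$, and the auctioneer obtains the benefit $\Omega(q)$. The functions $v\ge0$ and $\Omega$ are bounded and measurable. Let
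\[
\nu_j=\E_{q\sim\mathbf{s}_j}[v(q)],\qquad \omega_j=\E_{q\sim\mathbf{s}_j}[\Omega(q)].
\]
We assume $\nu_1\le\dots\le\nu_m$. All these data may differ between bidders. We omit the superscript $(i)$ when a single bidder is under discussion.

\begin{assumption}\label{ass:main}
Each bidder satisfies at least one of the following conditions.
\begin{itemize}
\item[(A)] \emph{Distinguishable actions:} no $\mathbf{s}_j$ is a convex combination of the others.
\item[(B)] \emph{Monotone hazard rate:} her type has a distribution function $D$ and a density $d$, and $r(\theta)=(1-D(\theta))/d(\theta)$ is nonincreasing.
\end{itemize}
\end{assumption}

\paragraph{Auction and contract.}
A \emph{mechanism} may first send the bidders signals, which can be private and correlated but are independent of the types. The bidders then choose their actions simultaneously. Next, an arbitrary bidding procedure gives the slot to at most one bidder. Finally, transfers are made, and these may depend on the signals, the messages and the winner's quality. As in \citet{bu2026}, the auctioneer hears nothing from the bidders before they invest. A bidder can always take action $1$, stay out, and receive utility $0$.

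The \emph{revenue} is the expected sum of the net payments and the benefit $\Omega(q)$, the latter being zero if nobody wins. Let $\OPT$ be its supremum over all mechanisms and all their interim Bayes Nash equilibria, pure or mixed. In a \emph{direct auction with contracts}, bidders report their types and losers pay nothing. The winner pays a price $p\ge0$ and receives a reward $T(q)\ge0$, where $p$ and $T$ depend on her report.

\begin{table}[t]
\centering\small
\begin{tabular}{c|l||c|l}
\toprule
$\theta$ & Private type & $c_j$ & Cost of action $j$\\
$\varphi(\theta)$ & Ironed virtual value & $\mathbf{s}_j$ & Quality distribution of action $j$\\
$r(\theta)$ & Inverse hazard rate & $\nu_j,\ \omega_j$ & Means of $v$ and $\Omega$ under $\mathbf{s}_j$\\
$x(\theta)$ & Interim winning probability & $w_j(z)$ & Score $z\nu_j+\omega_j$\\
$a(\theta)$ & Action rule & $\Phi$ & Virtual surplus\\
\bottomrule
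\end{tabular}
\caption{Notation}\label{tab:notation}
\end{table}

\subsection{Virtual Values, Scores, and Virtual Surplus}
For a distribution with a density, the virtual value of $\theta$ is $\theta-r(\theta)$. For a finite support $\theta_1<\theta_2<\cdots$, the virtual value of $\theta_k$ is $\theta_k-(\theta_{k+1}-\theta_k)\Pr[\theta>\theta_k]/\Pr[\theta=\theta_k]$, and that of the top type is the type itself. Let $\varphi$ denote the \emph{ironed} virtual value. It is bounded and nondecreasing, has mean $\min\Theta$, and equals the virtual value when the latter is nondecreasing. For finite supports it is computable in polynomial time. We use the following standard facts.

\begin{lemma}[\citealp{myerson1981}; \citealp{elkind2007}]\label{lem:myerson}
Let $y:\Theta\to\mathbb{R}_{\ge0}$ be bounded. If $U:\Theta\to\mathbb{R}_{\ge0}$ satisfies
\begin{equation}\label{eq:ic}
U(\theta')\ge U(\theta)+(\theta'-\theta)y(\theta)\qquad\text{for all }\theta,\theta'\in\Theta,
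\end{equation}
then $\E[\theta y(\theta)-U(\theta)]\le\E[\varphi(\theta)y(\theta)]$. If $y(\theta)$ is a nondecreasing function of $\varphi(\theta)$, then $U(\theta)=\int_{\min\Theta}^{\theta}y(\lfloor s\rfloor)\,ds$ satisfies \eqref{eq:ic} and gives equality. Here $\lfloor s\rfloor$ is the largest type not exceeding $s$.
\end{lemma}

Let $w_j(z)=z\nu_j+\omega_j$. An \emph{action profile} $\mathbf{a}$ consists of a rule $a^{(i)}:\Theta^{(i)}\to[m]$ for each bidder. The rules may be randomized, independently across bidders. The \emph{score} $W^{(i)}$ of bidder $i$ is $w_{a(\theta)}(\varphi(\theta))$, evaluated with her own type and data. The \emph{virtual surplus} is
\[
\Phi(\mathbf{a})=\E\Big[\max_i\,(W^{(i)})_+\Big]-\sum_i\E\big[c_{a^{(i)}(\theta^{(i)})}\big],
\qquad \Phi^*=\sup_{\mathbf{a}}\Phi(\mathbf{a}).
\]
A profile is \emph{monotone} if every bidder's action and score are deterministic, nondecreasing functions of her ironed virtual value.

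\section{Optimal Mechanisms: Revenue and Contracts}\label{sec:optimal}
We proceed in three steps.
\begin{enumerate}
\item Every action profile can be made monotone without loss (Lemma~\ref{lem:monotone}).
\item Contracts turn the virtual surplus of a monotone profile into revenue (Lemma~\ref{lem:implement}).
\item No mechanism earns more than $\Phi^*$ (Theorem~\ref{thm:optimal}).
\end{enumerate}
The first two steps also apply to suboptimal profiles, which we will need in Sect.~\ref{sec:ptas}.

\subsection{Monotone Profiles and Their Implementation}
\begin{lemma}[Monotone Improvement]\label{lem:monotone}
For every action profile there is a monotone profile with at least the same virtual surplus. For finite supports it can be computed in polynomial time. Moreover, some monotone profile attains $\Phi^*$.
\end{lemma}
\begin{proof}
Fix a bidder. Let $M$ be the maximum of $0$ and the other bidders' scores, and let $G(w)=\E[(w-M)_+]$, a convex nondecreasing function. The part of $\Phi$ that depends on her rule is $\E[G(w_{a(\theta)}(\varphi(\theta)))-c_{a(\theta)}]$. Let $j(z)$ be the smallest maximizer of $G(w_j(z))-c_j$. Replacing her rule by $j(\varphi(\theta))$ does not decrease $\Phi$.

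Suppose $j=j(z)>k$. Then
\[
G(w_j(z))-G(w_k(z))>c_j-c_k>0,
\]
and in particular $w_j(z)>w_k(z)$. As $z$ increases, neither $w_k(z)$ nor $w_j(z)-w_k(z)$ decreases. Since $G$ is convex and nondecreasing, the displayed inequality persists. Hence $j(z')\ge j(z)$ for $z'>z$. The comparison of scores, applied at $z'$, then gives $w_{j(z')}(z')\ge w_{j(z)}(z')\ge w_{j(z)}(z)$. Thus her action and score are nondecreasing. Updating each bidder once yields a monotone profile.

For the last claim, it now suffices to maximize over nondecreasing rules. A bidder with finite support has finitely many of them. For a bidder with a density, such a rule is described, up to a null set, by $m-1$ thresholds in a compact interval. By dominated convergence, $\Phi$ is continuous in the thresholds. So a maximizer exists, and the first part makes it monotone.
\end{proof}

\begin{lemma}[Implementation]\label{lem:implement}
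Suppose Assumption~\ref{ass:main} holds. Consider an allocation rule and an action profile such that each bidder's winning probability $x(\theta)$ and action $a(\theta)$ are nondecreasing functions of $\varphi(\theta)$. Then some direct auction with contracts uses this allocation rule, has a truthful equilibrium, and earns from each bidder at least
\begin{equation}\label{eq:contribution}
\E\big[x(\theta)\,w_{a(\theta)}(\varphi(\theta))-c_{a(\theta)}\big].
\end{equation}
\end{lemma}
\begin{proof}
We treat one bidder at a time, assuming that the others report truthfully. We specify her net payment $\pi_\theta(q)$ when she reports $\theta$ and wins. Any such function that is bounded in $q$ can be written as $p-T(q)$ with $p\ge0$ and $T\ge0$.

\emph{Case (A).} Reset $a(\theta)=1$ wherever $x(\theta)=0$, which does not decrease \eqref{eq:contribution}. The function $y=x\nu_a$ is a nondecreasing function of $\varphi$. Let $U$ be as in the second part of Lemma~\ref{lem:myerson}. By separation, for each $j$ there is a bounded function $\psi_j$ on $Q$ with mean $0$ under $\mathbf{s}_j$ and mean at least $1$ under every other $\mathbf{s}_k$. For $x(\theta)>0$, set
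\[
\pi_\theta(q)=\frac{\theta y(\theta)-c_{a(\theta)}-U(\theta)+(B\nu_m+c_m)\,\psi_{a(\theta)}(q)}{x(\theta)}.
\]
A type $\theta'$ who reports $\theta$ and plays $a(\theta)$ obtains $U(\theta)+(\theta'-\theta)y(\theta)$. This is at most $U(\theta')$, with equality for $\theta=\theta'$. Any other action raises her value net of cost by at most $B\nu_m+c_m$, and raises her expected payment by at least that much. A report with $x(\theta)=0$ yields at most $0$, and $U(\theta)=0$ for such $\theta$. So reporting truthfully and following $a$ is a best response. The auctioneer earns $\E[\theta y-U-c_a+x\omega_a]$, which equals \eqref{eq:contribution} by Lemma~\ref{lem:myerson}.

\emph{Case (B).} Here $\varphi(\theta)=\theta-r(\theta)$. Let $\mathcal{V}(z,x)=\max_j\{xw_j(z)-c_j\}$, and let $j(z,x)$ be the smallest maximizer. For $j>k$, the inequality $x(w_j(z)-w_k(z))>c_j-c_k$ persists when $z$ or $x$ increases. Hence $j(z,x)$ is nondecreasing in both arguments, and
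\[
y(s,\theta):=x(\theta)\,\nu_{j(s-r(\theta),\,x(\theta))}
\]
is nondecreasing in $\theta$. Define $U(\theta)=\int_{\min\Theta}^\theta y(s,s)\,ds$ and $P(\theta)=\mathcal{V}(\varphi(\theta),x(\theta))-U(\theta)$. If $x(\theta)=0$, then $P(\theta)=0$. Otherwise, set
\[
\pi_\theta(q)=\frac{P(\theta)}{x(\theta)}-\big(\Omega(q)-r(\theta)v(q)\big).
\]
A type $\theta'$ who reports $\theta$ and takes her best action obtains
\[
\mathcal{V}(\theta'-r(\theta),x(\theta))-P(\theta)=U(\theta)+\int_\theta^{\theta'}y(s,\theta)\,ds\le U(\theta)+\int_\theta^{\theta'}y(s,s)\,ds=U(\theta').
\]
The inequality holds for either order of $\theta$ and $\theta'$. So a truthful report together with the action $j(\varphi(\theta),x(\theta))$ is a best response. The revenue is the total surplus minus $\E[U]$, and integration by parts gives $\E[U]=\E[r(\theta)y(\theta,\theta)]$. The revenue is therefore $\E[\mathcal{V}(\varphi(\theta),x(\theta))]$, which is at least \eqref{eq:contribution}.
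\end{proof}

\subsection{The Optimal Revenue}
\begin{theorem}[Optimal Auction with Contracts]\label{thm:optimal}
We always have $\OPT\le\Phi^*$. Under Assumption~\ref{ass:main}, every monotone profile $\mathbf{a}$ gives a direct auction with contracts that awards the slot to the highest positive score and earns at least $\Phi(\mathbf{a})$. In particular, $\OPT=\Phi^*$, and this revenue is attained.
\end{theorem}
\begin{proof}
Fix a mechanism, an equilibrium and a bidder. Conditional on her type $\theta$, let $U(\theta)\ge0$ be her utility, $\bar c(\theta)$ her expected cost, and $y(\theta)=\E[\mathbf{1}\{\text{she wins}\}\,v(q)]$. Another type can copy the entire strategy of $\theta$, including the action. This leaves the joint distribution of allocation, quality and transfers unchanged, so \eqref{eq:ic} holds. By Lemma~\ref{lem:myerson}, her expected payment satisfies $\E[\theta y-U-\bar c]\le\E[\varphi y-\bar c]$.

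Let $A_i$ be the random action of bidder $i$. Summing over the bidders and adding the benefit from quality, the revenue is at most
\[
\E\Big[\sum_i\mathbf{1}\{i\text{ wins}\}\,w_{A_i}(\varphi^{(i)})-\sum_ic_{A_i}\Big]\le\E\Big[\max_i\big(w_{A_i}(\varphi^{(i)})\big)_+-\sum_ic_{A_i}\Big].
\]
Condition on all signals and all private randomness. The types keep their distribution, and each $A_i$ becomes a function of $\theta^{(i)}$ alone. So the right side is at most $\Phi^*$.

Conversely, take a monotone profile and award the slot to the highest positive score, breaking ties by index. Each winning probability is then a nondecreasing function of the bidder's ironed virtual value, and the terms \eqref{eq:contribution} sum to $\Phi(\mathbf{a})$. Lemmas~\ref{lem:implement} and~\ref{lem:monotone} finish the proof.
\end{proof}

\subsection{Second-Price Auction with a Menu of Contracts}
\begin{theorem}[Pass-Through Minus a Royalty]\label{thm:spa}
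Suppose every bidder satisfies (B). For suitable fees, the following mechanism has an equilibrium with revenue $\OPT$. Each bidder privately selects one of the contracts $T_\theta(q)=\Omega(q)-r(\theta)v(q)$, $\theta\in\Theta$, and pays its fee. The slot is then sold by a second-price auction with reserve $0$, and the winner receives the possibly negative transfer specified by her contract.
\end{theorem}
\begin{proof}
Let $\mathbf{a}$ attain $\Phi^*$. Fix a bidder, take $G$ from the proof of Lemma~\ref{lem:monotone}, and consider the convex function $\widehat G(z)=\max_j\{G(w_j(z))-c_j\}$. By optimality, $a(\theta)$ attains this maximum at $z=\varphi(\theta)$ for almost every $\theta$. After a change on a null set, it does so for every $\theta$.

Let type $\theta$ select $T_\theta$, play $a(\theta)$, and bid her score if it is positive. Her winning probability $x(\theta)$ is a subgradient of $G$ at her score. Hence $y(\theta)=x(\theta)\nu_{a(\theta)}$ is a subgradient of $\widehat G$ at $\varphi(\theta)$. Let $U(\theta)=\int_{\min\Theta}^\theta y(s)\,ds$, and let the fee for $T_\theta$ be $\widehat G(\varphi(\theta))-U(\theta)$.

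A type $\theta'$ who holds $T_\theta$ and plays $j$ values the slot at $w_j(\theta'-r(\theta))$. It is optimal for her to bid this value, or to abstain if it is not positive. Her best utility from $T_\theta$ is therefore
\[
\widehat G(\theta'-r(\theta))-\widehat G(\varphi(\theta))+U(\theta)=U(\theta)+\int_\theta^{\theta'}\widehat G'(s-r(\theta))\,ds\le U(\theta').
\]
The inequality holds because $s-r(\theta)\le\varphi(s)$ for $s\ge\theta$, and the reverse is true for $s\le\theta$. So the strategies form an equilibrium. The revenue is the total surplus minus the sum of the rents $\E[U]=\E[ry]$, and this equals $\Phi(\mathbf{a})$.
\end{proof}

\paragraph{Nonlinear benefits and linear contracts.}
The benefit $\Omega$ is passed through whatever its shape. The royalty $r(\theta)v(q)$ makes the bidder invest as if her type were her virtual value, and it vanishes for the top type. If $v$ and $\Omega$ are affine in $q$, then so is every contract in the menu. In that case nonlinear contracts earn nothing extra, provided that the slope may depend on the report and may be negative.

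\paragraph{The gain over standard auctions is unbounded.}
Take the two-action model of \citet{bu2026} with $c_2=1$, $\omega_1=0$, $\omega_2=1+\alpha$ and $B\nu_2\le\alpha^2$. By their Theorem~3.7, the limiting revenue under the best linear contract is at most $\alpha^2+\alpha-\ln(1+\alpha)\le\frac32\alpha^2$. The profile in which one designated bidder always invests shows that $\OPT\ge\alpha$ for every $n$. This is the sole-sourcing effect discussed by \citet{andreyanov2024}. Note also that for small $\alpha$ the optimum is tiny compared with the scores and costs. An algorithm with a multiplicative guarantee must handle such instances.

\section{A Polynomial-Time Approximation Scheme}\label{sec:ptas}
In this section, types and qualities are finite and all data are rationals written in binary. Appendix~\ref{app:continuous} treats continuous types.

\begin{theorem}[Main Theorem]\label{thm:ptas}
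Suppose every bidder has distinguishable actions. Given an instance of length $N$ and $\eps\in(0,1)$, one can compute in time $(N/\eps)^{\poly(1/\eps)}$ a direct auction with contracts that has a truthful equilibrium with revenue at least $(1-\eps)\OPT$.
\end{theorem}

We solve a more general \emph{score problem}. There is a finite set of types. Each type $t$ has an owner $i(t)\in[n]$ and a mass $f_t>0$, and the masses of each bidder's types sum to $1$. Each type has a finite list of \emph{options} $(w,c)$, with score $w\ge0$ and cost $c\ge0$, and at least one option has cost $0$. A profile picks an option for each type, possibly at random. Its value $\Phi$ is the expected highest score minus the expected total cost.

\begin{theorem}\label{thm:score}
For a score problem of length $N$, a profile of value at least $(1-\eps)\Phi^*$ can be computed in time $(N/\eps)^{\poly(1/\eps)}$.
\end{theorem}

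To deduce Theorem~\ref{thm:ptas}, give type $\theta$ the options $(w_j(\varphi(\theta))_+,c_j)$, apply Theorem~\ref{thm:score}, and then apply Lemma~\ref{lem:monotone} and Theorem~\ref{thm:optimal}. The functions $\psi_j$ needed for the contracts are found by linear programming.

\paragraph{Convex maximization over reduced forms.}
Let $J_t(x)=\max\{xw-c\}$, where the maximum is over the options of $t$. Exchanging two maximizations shows that $\Phi^*$ is the maximum of $\sum_tf_tJ_t(x_t)$ over the interim winning probabilities $(x_t)$ of all single-item allocation rules. Every nondecreasing convex piecewise-linear function that vanishes at $0$ has the form $J_t$. So Theorem~\ref{thm:score} applies to all such objectives.

\paragraph{Idea of the proof.}
Write the winning probability of a type as $e^{-h}$. Scaling all masses by $1-O(\eps)$ shrinks each $h$ by at least that factor and loses at most an $O(\eps)$ fraction of the value. We can therefore absorb \emph{relative} errors in $h$, however thin the profit margins are. If a bidder's own mass is small compared with $h$, we may pretend that she also competes against herself. Such bidders merge into one pool, which linear programming can handle. The remaining bidders must be guessed, but they change with the scale of $h$, and the number of scales is unbounded. We cut a near-optimal solution into blocks, each of which needs only $\poly(1/\eps)$ guessed bidders. Different blocks earn very different profits per unit of mass. As a result, a dynamic program loses little by forgetting which types earlier blocks have used.

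\medskip
It suffices to achieve the ratio $1-13\eps$ when $\eps=1/E$ for an integer $E\ge128$. Set
\[
\gamma=1+\eps,\qquad\rho=1-6\eps,\qquad\delta=\eps^7,\qquad C=\delta^{-(E-1)}.
\]
For an \emph{offset} $s\in\{0,\dots,E-1\}$ and $k\in\mathbb{Z}$, let $R_k=\delta^{s+kE}$. \emph{Class} $k$ is the interval $(R_k,CR_k]$. Since $CR_{k+1}=\delta R_k$, consecutive classes are separated by a gap, and
\begin{equation}\label{eq:decay}
\sum_{k'>k}CR_{k'}\le2\delta R_k.
\end{equation}
Every positive number lies in a gap for exactly one offset.

\subsection{Structure of a Near-Optimal Solution}
Fix an optimal deterministic profile. One exists because $\Phi$ is linear in each bidder's randomization. Number the types $1,2,\dots$ in nonincreasing order of their chosen scores. Let $p_i(t)$ be the mass of bidder $i$'s types among $1,\dots,t$, and define
\[
h_t=\sum_{i\ne i(t)}-\ln(1-p_i(t)),\qquad g_t=J_t(e^{-h_t}),\qquad V=\sum_tf_tg_t.
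\]
Type $t$ is the first realized type with probability $f_te^{-h_t}$, so $V\ge\Phi^*$. We call $f_tg_t\ge0$ the \emph{value} of $t$. If $g_t>0$, then $h_t$ is finite, and $g_t$ lies between $2^{-O(N)}$ and $2^{O(N)}$ because it is a rational of length $O(N)$. Thus only $O(N)$ classes matter, and they are known in advance.

A type belongs to class $k$ if $g_t$ does. Let $M_k$ and $P_k$ be the total mass and value of class $k$, and let $u_k=P_k/(CR_k)$. Then $u_k\le M_k\le Cu_k$, and any part of class $k$ with mass at most $\lambda u_k$ has value at most $\lambda P_k$. We write $M_{<k}$ and $M_{\le k}$ for the partial sums of the masses.

\begin{lemma}[Key Decomposition Lemma]\label{lem:blocks}
For some offset, there are a set of \emph{kept} classes and a set of \emph{kept} types in them, with total value at least $(1-5\eps)V$, such that the following holds. The kept classes can be split, in order of index, into \emph{blocks}, and each block can be given fewer than $E^4$ \emph{named} bidders, so that:
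\begin{enumerate}
\item[(i)] every kept class $k$ satisfies $M_{<k}\le\eps^6u_k$;
\item[(ii)] if $t$ is kept and $k$ is a class of an earlier block, then $M_{\le k}\le\eps^3h_t$;
\item[(iii)] if $t$ is kept and its owner is not named in its block, then the kept types $t'\le t$ with the same owner and block have total mass at most $2\eps h_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Separating the masses.} Choose an offset for which the types in gaps have value at most $\eps V$. Call a nonempty class \emph{good} if it satisfies (i). Every other class has $P_k\le\eps^{-6}CR_kM_{<k}$. By \eqref{eq:decay}, the classes that are not good have total value at most
\[
\eps^{-6}\sum_kM_k\sum_{k'>k}CR_{k'}\le2\eps\sum_kM_kR_k\le2\eps V.
\]
We discard them. Over the good classes, $u_k$ is increasing and $M_{\le k}\le2Cu_k$.

\emph{Epochs.} Let $S(t)=\sum_ip_i(t)$ and $S^-(t)=\min_i\sum_{i'\ne i}p_{i'}(t)$. Both are nondecreasing, both count discarded types as well, and
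\begin{equation}\label{eq:hS}
h_t\ge S(t)-p_{i(t)}(t)\ge S^-(t).
\end{equation}
Let $t_1=1$, and let $t_{e+1}$ be the first $t$ with $S^-(t)\ge2S(t_e)$, as long as one exists. \emph{Epoch} $e$ consists of the types from $t_e$ to $t_{e+1}-1$, and the last epoch runs to the end. Call bidder $i$ \emph{heavy} in epoch $e$ if $p_i(t)\ge\eps S(t_e)$ at the last type $t$ of the epoch. At that type, all bidders except one together have mass less than $2S(t_e)$. Hence each epoch has at most $2E+1$ heavy bidders.

For a good class $k$, let $e_k$ be the epoch of the first $t$ with $S(t)\ge\eps u_k$. It is nondecreasing in $k$. Discard the types of class $k$ that lie in epochs before $e_k$. Their mass is less than $\eps u_k$, so over all classes this loses at most $\eps V$.

Let $\ell=\lceil\log_2(2C/\eps^4)\rceil+1\le7E\log_2E$. We have $S(t_{e_k+1})\ge\eps u_k$ and $S(t_{e+1})\ge S^-(t_{e+1})\ge2S(t_e)$. Therefore every $t$ in epoch $e_k+\ell$ or later satisfies
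\begin{equation}\label{eq:late}
h_t\ge S^-(t)\ge2^{\ell-1}\eps u_k\ge M_{\le k}/\eps^3.
\end{equation}

\emph{Blocks.} Cut the epoch indices into \emph{runs} of $E\ell$ consecutive integers, with a uniformly random shift. Discard class $k$ unless $e_k,\dots,e_k+\ell-1$ lie in one run. This happens with probability at most $\eps$, so some shift loses at most $\eps V$. Fix that shift and keep what remains. The total loss is at most $5\eps V$.

A block consists of the kept classes whose epochs $e_k$ lie in a given run. Its named bidders are those who are heavy in some epoch of that run. Their number is at most $E\ell(2E+1)\le15E^3\log_2E<E^4$.

A kept type lies in the run of its block or in a later run. So \eqref{eq:late} gives (ii). For (iii), suppose first that $t$ lies in the run of its block. Its owner is not heavy there, so $p_{i(t)}(t)<\eps S(t)$, and \eqref{eq:hS} gives $p_{i(t)}(t)\le2\eps h_t$. If $t$ lies in a later run, apply \eqref{eq:late} to the last class of its block. It shows that the mass of the entire block is at most $\eps^3h_t$.
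\end{proof}

\subsection{Plans and the Dynamic Program}
Let $f_{\min}$ be the smallest mass. Define a grid by $z_0=0$ and $z_j=\rho f_{\min}\gamma^j$ for $j\in[L]$, where $L$ is the least index with $z_L\ge2n/\eps$. Then $L=\poly(N,1/\eps)$. Rounding a number in $\{0\}\cup[\rho f_{\min},z_L]$ up to the grid multiplies it by at most $\gamma$. Let $K=\lceil\log_\gamma(C/\eps^5)\rceil+2=\poly(1/\eps)$.

\begin{definition}[Stage]
Fix an offset. A \emph{stage} consists of the following data.
\begin{itemize}
\item An interval $I$ of class indices, a grid number $\beta$ called the \emph{background}, and fewer than $E^4$ named bidders. Each named bidder forms a \emph{side}. All other bidders together form one more side, the \emph{pool}.
\item A sequence in which \emph{bins} are opened. Each side opens its own bins $1,2,\dots$ in order, and bin $j$ has capacity $z_j-z_{j-1}$. A side that has opened $j$ bins has \emph{load} $z_j$. The load of a named side may not exceed $1-\eps$.
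\item For each side, disjoint \emph{windows}, each consisting of at most $K$ consecutive opened bins of that side. Each window has a label in $I$, and the labels strictly increase along each side.
\end{itemize}
\end{definition}

The \emph{exposure} of a bin is computed from the loads just after it is opened:
\[
h=\beta+(\text{load of the pool})+\sum_{\substack{\text{named sides other}\\\text{than the bin's side}}}-\ln(1-\text{load}).
\]
For each possible exposure $h$, fix a rational $\hat x$ with $e^{-\gamma h}\le\hat x\le e^{-h}$. Polynomially many bits suffice, since $h$ is either $0$ or between $z_1$ and $\poly(n,1/\eps)$. Write $\hat x_b$ for the number attached to bin $b$.

The \emph{reward} of a window with label $k$ is the value of the following linear program. Here $t$ ranges over the types of the window's side, and $b$ ranges over the bins of the window:
\begin{equation}\label{eq:lp}
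\begin{aligned}
\max_{\mu\ge0}\quad&\sum_{t,b}\mu_{tb}\min\{J_t(\hat x_b),CR_k\}\\
\text{subject to}\quad&\sum_b\mu_{tb}\le f_t,\qquad\sum_t\mu_{tb}\le\text{capacity of }b,\qquad\mu_{tb}=0\ \text{ if }J_t(\hat x_b)\le R_k.
\end{aligned}
\end{equation}

\begin{definition}[Plan]
A \emph{plan} is an offset together with a sequence of stages whose intervals $I$ are disjoint and increasing. If a stage has background $\beta$ and its final loads sum to $Z$, then the next stage must have background at least $\beta+Z/\eps$. The reward of a plan is the total reward of its windows.
\end{definition}

Note that a plan may use the full mass of a type once in every class.

\begin{lemma}\label{lem:dp}
A plan of maximum reward can be computed in time $(N/\eps)^{\poly(1/\eps)}$.
\end{lemma}
\begin{proof}
Try each offset. A state records the interval $I$, the background and the named bidders of the current stage. For each side, it also records the number of opened bins, the last label used, and the numbers $\hat x_b$ of the bins in its unfinished window. There are at most $E^4(L+1)^{E^4+1}$ possible exposures, and a state holds at most $E^4K$ of them. So there are $(N/\eps)^{\poly(1/\eps)}$ states.

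There are three kinds of transitions. The first opens a bin, which joins its side's unfinished window or, if that window is empty, may be left unused. The second finishes a window with a label larger than the side's last one and collects the reward \eqref{eq:lp}. The third starts a new stage. The state determines which transitions are allowed and what they earn. The transition graph is acyclic and its paths from the start describe exactly the plans, so a longest path gives the answer.
\end{proof}

\subsection{From a Plan to a Profile}
\begin{lemma}\label{lem:sound}
From a plan with reward $Y$, one can compute in polynomial time a profile with value at least $(1-2\delta)Y$.
\end{lemma}
\begin{proof}
\emph{Removing repeated use of a type.} Take optimal solutions of the programs \eqref{eq:lp}. Let $m_{tk}$ be the mass of type $t$ assigned to windows with label $k$. At most one such window is available to $t$, so $m_{tk}\le f_t$. Go through the classes in increasing order, and retain as much of $m_{tk}$ as possible without letting the total for $t$ exceed $f_t$. The mass removed in class $k$ is at most $\sum_{k'<k}m_{tk'}$. Each unit of mass in class $k$ is credited between $R_k$ and $CR_k$. By \eqref{eq:decay}, the reward lost is at most
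\[
\sum_t\sum_{k'}m_{tk'}\sum_{k>k'}CR_k\le2\delta\sum_{t,k'}m_{tk'}R_{k'}\le2\delta Y.
\]

Call each pair $(t,b)$ a \emph{piece}. Give it its retained mass $\mu$ and an option $(w,c)$ that attains $J_t(\hat x_b)$. In our profile, type $t$ selects each of its pieces with probability $\mu/f_t$, and selects a free option otherwise. The expected cost is $\sum\mu c$, summed over all pieces. It remains to show that the expected highest score is at least $\sum\mu\hat x_bw$. Indeed, the value is then at least $\sum\mu J_t(\hat x_b)\ge(1-2\delta)Y$.

\emph{An auxiliary experiment.} Make the following choices independently. For each stage and each of its named sides, make at most one piece present, each piece with probability equal to its mass. Make each pool piece of mass $\mu$ present with probability $1-e^{-\mu}$.

Fix a bidder and a threshold, and suppose her pieces with score above the threshold have total mass $\bar\mu$. In our profile, she selects none of them with probability $1-\bar\mu$. In the experiment, none is present with probability at least $1-\bar\mu$. This is because $e^{-\mu}\ge1-\mu$, and $\prod_l(1-\mu_l)\ge1-\sum_l\mu_l$ for $\mu_l\in[0,1]$. Bidders are independent in both settings. So the highest score under our profile stochastically dominates the highest present score in the experiment.

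Order the pieces by stage, then by the opening time of their bins, and arbitrarily within a bin. The highest present score is at least the score of the first present piece. It thus suffices to show that a piece of mass $\mu$, in a bin with exposure $h$, is the first present piece with probability at least $\mu e^{-h}$.

For $z\le1-\eps$ we have $-\ln(1-z)\le z/\eps$. Hence a stage whose final loads sum to $Z$ has no present piece with probability at least $e^{-Z/\eps}$. By induction, all stages before one with background $\beta$ are empty with probability at least $e^{-\beta}$. If the piece lies on a named side, its presence excludes the other pieces of that side in its stage. So it is first with probability at least $\mu e^{-h}$. If it lies in the pool, the earlier pool pieces of its stage have mass at most the pool's load minus $\mu$. So it is first with probability at least
\[
(1-e^{-\mu})e^{-(h-\mu)}=(e^\mu-1)e^{-h}\ge\mu e^{-h}.\qedhere
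\]
\end{proof}

\subsection{Existence of a Good Plan}
\begin{lemma}\label{lem:complete}
Some plan has reward at least $(1-12\eps)\Phi^*$.
\end{lemma}
\begin{proof}
Take the decomposition of Lemma~\ref{lem:blocks}. Create one stage for each block, with the same named bidders and with $I$ spanning the classes of the block.

\emph{Bins.} For a side $\sigma$, let $m_\sigma(t)$ be the mass of the block's kept types on that side among $1,\dots,t$. Go through the block's kept types in order. At type $t$, open bins on its side $\sigma$ until the load equals $\rho m_\sigma(t)$ rounded up to the grid. After this step, every side $\sigma'$ has load at most $\gamma\rho\,m_{\sigma'}(t)$. In particular, the named loads never exceed $\gamma\rho\le1-\eps$.

\emph{Backgrounds.} The first stage has background $0$. The stage that follows a block with last class $k$ has background $2M_{\le k}/\eps$, rounded up to the grid. Let $k'$ be the last class of that stage. Its final loads sum to some $Z\le M_{\le k'}$, and (i) gives $M_{\le k}\le\eps^6M_{\le k'}$. Hence
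\[
\beta+Z/\eps\le(2\gamma M_{\le k}+M_{\le k'})/\eps\le2M_{\le k'}/\eps.
\]
The same bound holds for the first stage, so the backgrounds are admissible. By (ii), every kept type $t$ of the stage has $\beta\le2\gamma\eps^2h_t\le\eps h_t$.

\emph{Exposures.} Let $t$ be a kept type of the stage, and let $b$ be a bin on its side that is opened no later than step $t$. A named bidder $i\ne i(t)$ contributes at most
\[
-\ln(1-\gamma\rho\,p_i(t))\le-\gamma\rho\ln(1-p_i(t))
\]
to the exposure of $b$, by convexity. An unnamed bidder $i\ne i(t)$ accounts for at most $\gamma\rho\,p_i(t)\le-\gamma\rho\ln(1-p_i(t))$ of the pool's load. If $i(t)$ is unnamed, then by (iii) she accounts for at most $\gamma\rho\cdot2\eps h_t$. So the exposure of $b$ is at most
\[
\big(\eps+\gamma\rho(1+2\eps)\big)h_t\le h_t/\gamma,
\]
where we used $\gamma^2\rho(1+2\eps)\le1-2\eps$. It follows that $\hat x_b\ge e^{-h_t}$, and therefore
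\begin{equation}\label{eq:credit}
J_t(\hat x_b)\ge g_t.
\end{equation}

\emph{Windows.} Identify bin $j$ of a side with the interval $(z_{j-1},z_j]$. Fix a side $\sigma$ and a class $k$ of the block. Lay out the side's kept types of class $k$ in order, starting from $0$, as adjacent half-open segments of lengths $\rho f_t$. Erase whatever lies in $(0,\rho\eps^5u_k]$. The bins that meet the remainder, if any, form a window with label $k$. Let $\mu_{tb}$ be the length of the remaining part of $t$'s segment that lies in bin $b$.

The remainder lies in $(\rho\eps^5u_k,\rho Cu_k]$, so the window has at most $K$ bins. Its last bin ends at or before $\gamma\rho M_k$. For a kept class $k'>k$, property (i) gives $\rho\eps^5u_{k'}\ge\rho M_k/\eps>\gamma\rho M_k$. So the windows of a side are disjoint, and their labels increase.

The segment of $t$ ends at or before $\rho m_\sigma(t)$. It therefore meets only bins opened by step $t$. By \eqref{eq:credit} and $g_t\in(R_k,CR_k]$, the assignment $\mu$ is feasible in \eqref{eq:lp} and earns at least $g_t$ per unit of mass of $t$. On each of the at most $E^4$ sides, the erased part of class $k$ has value at most $\eps^5P_k$. The total reward is thus at least
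\[
\rho(1-5\eps)V-\eps V\ge(1-12\eps)\Phi^*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
Compute a best plan by Lemma~\ref{lem:dp} and convert it by Lemma~\ref{lem:sound}. By Lemma~\ref{lem:complete}, the resulting profile has value at least $(1-2\delta)(1-12\eps)\Phi^*\ge(1-13\eps)\Phi^*$.
\end{proof}

\section{Hardness with Two Actions}\label{sec:hard}
Myerson's auction is computable exactly in polynomial time. Adding one costly action changes this, even when the bidders differ only in their type distributions.

\begin{theorem}[No Fully Polynomial Scheme]\label{thm:hard}
For some polynomial $p$, it is NP-hard to approximate $\OPT$ within a factor $1-1/p(N)$. This holds even when all bidders have the same two actions and costs, qualities are deterministic, virtual values are increasing, and $\Omega(q)=\omega q$ for any fixed rational $\omega\in[0,1)$.
\end{theorem}

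For $\omega=0$, the instances below are auctions with a common participation cost.

\begin{proof}
We reduce from \textsc{Exact Cover by 3-Sets} \citep{garey1979}. The input is a family of three-element sets $A_1,\dots,A_n\subseteq[d]$, where $3$ divides $d$. The question is whether some subfamily partitions $[d]$. Let $F=d+1$, and define
\begin{align*}
k_i(0)&=F,& k_i(l)&=d-l+1+\mathbf{1}\{l\in A_i\}&&(l\in[d]),\\
k^*(0)&=\tfrac d3F,& k^*(l)&=\tfrac d3(d-l+1)+1&&(l\in[d]).
\end{align*}
Each $k_i$ is nonincreasing, and $Z=\sum_{l\ge1}k_i(l)=d(d+1)/2+3$ does not depend on $i$. A set $X\subseteq[n]$ is an exact cover if and only if $\sum_{i\in X}k_i=k^*$.

\paragraph{The instance.}
Let $H=2d^2$ and $\xi=1-1/H$, so that $\xi^k\ge1/2$ for $k\le d^2$. Let $\sigma=(\xi^{-1}-\xi)/2\ge1/H$ and $\kappa=1/(8HZ)$. Put $\kappa_0=1$ and $\kappa_l=\kappa$ for $l\in[d]$, and set
\[
\lambda_l=\kappa_l\,\xi^{-k^*(l)},\qquad b_l=\lambda_0+\dots+\lambda_l\in[1,3],\qquad c=\frac{\sigma(F+\kappa Z)}{1-\xi^F}\ge1.
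\]
Action $1$ is free and gives quality $0$. Action $2$ costs $c$ and gives quality $1$. Let $v(q)=q$. The two actions then have scores $0$ and $\varphi+\omega$.

Let $Y_i$ take values in $\{0,b_0,\dots,b_d\}$, with $\Pr[Y_i<b_l]=\xi^{k_i(l)}$. Bidder $i$ has type $0$ when $Y_i=0$, and type $\E[Y_i\mid Y_i\ge b_l]-\omega$ when $Y_i=b_l$. The virtual value of the latter type is $b_l-\omega$, and that of type $0$ is negative. Thus no ironing is needed, and a positive type that invests has score $Y_i$. All numbers have polynomial length, and $\OPT=\Phi^*\le3$ by Theorem~\ref{thm:optimal}.

\paragraph{The virtual surplus.}
Type $0$ never invests in an optimal profile, since its score would be less than $1\le c$. By Lemma~\ref{lem:monotone}, we may assume that each bidder invests on an upper set of her positive types. Bidder $i$ then invests with probability $1-\xi^{\tau_i}$ for some integer $\tau_i\in[0,F]$, and both $\tau_i=0$ and $\tau_i=F$ are available. Her score is below $b_l$ with probability $\xi^{\min\{k_i(l),\tau_i\}}$. Let $\Delta_l=\sum_i\min\{k_i(l),\tau_i\}-k^*(l)$. Then
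\begin{equation}\label{eq:hard}
\Phi=\sum_{l=0}^d\big(\lambda_l-\kappa_l\xi^{\Delta_l}\big)-c\sum_i(1-\xi^{\tau_i})=\Gamma-\sum_{l=0}^d\kappa_l\,g(\Delta_l)-\sum_i\Lambda_i(\tau_i),
\end{equation}
where $\Gamma=\sum_l(\lambda_l-\kappa_l-\sigma\kappa_lk^*(l))$ is a constant, and
\[
g(\Delta)=\xi^\Delta-1+\sigma\Delta,\qquad\Lambda_i(\tau)=c(1-\xi^\tau)-\sigma\sum_{l=0}^d\kappa_l\min\{k_i(l),\tau\}.
\]

\paragraph{The two penalties.}
The function $g$ is convex, with $g(0)=0$ and $g(\pm1)=(1-\xi)^2/(2\xi)$. So $g(\Delta)\ge1/(2H^2)$ for every nonzero integer $\Delta$.

The choice of $c$ gives $\Lambda_i(0)=\Lambda_i(F)=0$. Consider $\chi(\tau)=F(1-\xi^\tau)/(1-\xi^F)-\tau$. It is concave and vanishes at $0$ and $F$, so it is nonnegative in between. For an integer $0<\tau<F$, the bound $1-\xi^F\le F(1-\xi)$ gives
\[
2\chi(\tau)\ge2\chi(\tau)-\chi(\tau-1)-\chi(\tau+1)=\frac{F\xi^{\tau-1}(1-\xi)^2}{1-\xi^F}\ge\frac1{2H}.
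\]
Hence $\Lambda_i(\tau)\ge\sigma(\chi(\tau)-\kappa Z)\ge1/(8H^2)$.

If an exact cover exists, take $\tau_i=F$ on the cover and $\tau_i=0$ elsewhere. All penalties in \eqref{eq:hard} vanish, so $\OPT=\Gamma$. If none exists, then in every profile considered some $\tau_i$ lies strictly between $0$ and $F$, or some $\Delta_l$ is nonzero. So $\OPT\le\Gamma-\kappa/(2H^2)$. Since $\OPT\le3$, the relative gap is inverse polynomial in $d$.
\end{proof}

The number of bidders must grow for this hardness to hold. Appendix~\ref{app:fixed} gives an exact polynomial-time algorithm for fixed $n$.

\section{Conclusion and Future Work}\label{sec:conclusion}
Under Assumption~\ref{ass:main}, contracts let the auctioneer treat hidden investments as if she chose them herself, subject only to Myerson's information rents. What remains is to coordinate bidders who must invest without knowing each other's types. We have shown that this problem has a polynomial-time approximation scheme, and no fully polynomial one unless $\mathrm{P}=\mathrm{NP}$.

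Several questions remain. The exponent of our running time depends on $\eps$ and is large, so a running time of the form $f(\eps)\poly(N)$ would be desirable. Our hardness proof uses different type distributions, and the complexity for identical bidders is open. We do not know the optimal revenue when both parts of Assumption~\ref{ass:main} fail.

On the modeling side, the contracts for case (A) need not be monotone and can impose large ex-post losses, so limited liability would change the problem. We have also let the auctioneer select the equilibrium. Finally, the decomposition in Sect.~\ref{sec:ptas} relies on there being one winner, and it would be valuable to extend it to several ad slots.

\appendix
\section{Omitted Details}
\subsection{Assumption~\ref{ass:main} Cannot Be Dropped}\label{app:example}
Take one bidder whose type is $7$ or $11$ with equal probability. Her virtual values are $3$ and $11$. Let $Q=\{0,1\}$, $v(q)=q$ and $\Omega=0$. Three actions give quality $1$ with probabilities $0,\frac12,1$ at costs $0,1,3$. Then $\Phi^*=\frac12\cdot\frac12+\frac12\cdot8$.

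Suppose a mechanism earns $\Phi^*$. In the notation of the proof of Theorem~\ref{thm:optimal}, we have $U(7)\ge0$ and $U(11)\ge U(7)+4y(7)$. So the revenue is at most
\[
\tfrac12\big(3y(7)-\bar c(7)\big)+\tfrac12\big(11y(11)-\bar c(11)\big)\le\Phi^*.
\]
Equality forces type $7$ to play action $2$ and to win with probability $1$. It also forces $U(7)=0$ and $U(11)=2$.

Let $U_j$ be the utility of type $7$ if she keeps her messages and plays action $j$. Since $\mathbf{s}_2=(\mathbf{s}_1+\mathbf{s}_3)/2$, we have $U_1+U_3-2U_2=-(c_1+c_3-2c_2)=-1$. From $U_1\le U_2=0$ we get $U_3\ge-1$. By sending the same messages and playing action $3$, type $11$ obtains $U_3+4\ge3>U(11)$, a contradiction.

\subsection{Continuous Type Distributions}\label{app:continuous}
Suppose we have oracles for the distribution function and the quantiles of each ironed virtual value, and count their answers as part of the input. Let $\overline W>0$ be an upper bound on all scores.

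\begin{proposition}
Suppose Assumption~\ref{ass:main} holds, and let $\eps\in(0,1)$ and $0<\eta<\overline W$. One call to Theorem~\ref{thm:score}, with $O(\eps^{-1}\log(2n\overline W/\eta))$ types per bidder, yields an allocation rule that earns at least $(1-2\eps)\OPT-\eta$ with the transfers of Lemma~\ref{lem:implement}.
\end{proposition}
\begin{proof}
Let $\gamma=1+\eps$, and let $L$ be the least integer with $n\overline W\gamma^{-L}\le\eta$. For each bidder, choose $\zeta_0\le\dots\le\zeta_L$ with $\zeta_0=\inf\varphi$ and $\Pr[\varphi>\zeta_l]\le\gamma^{-l}\le\Pr[\varphi\ge\zeta_l]$. Let $\hat\varphi$ be $\varphi$ rounded down to these points, and let $\varphi'=\min\{\varphi,\zeta_L\}$.

Replacing $\varphi$ by $\varphi'$ changes some score with probability at most $n\gamma^{-L}$, so it lowers the optimal virtual surplus by at most $\eta$. Next, $\Pr[\hat\varphi\ge z]\ge\Pr[\varphi'\ge z]/\gamma$ for all $z$. A bidder who observes $\hat\varphi$ can therefore be \emph{active} with probability $1/\gamma$ and, when active, generate a number that is distributed as $\varphi'$ and is at most $\hat\varphi$. Let active bidders follow the optimal profile for $\varphi'$, and let the others play action $1$. The expected cost is divided by $\gamma$. The expected highest score is divided by at most $\gamma$, because the original winner is active with probability $1/\gamma$. So the optimum for $\hat\varphi$ is at least $(\Phi^*-\eta)/\gamma$.

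Apply Theorem~\ref{thm:score} and Lemma~\ref{lem:monotone} with $\hat\varphi$ in place of $\varphi$, and allocate by the resulting scores. Winning probabilities and actions are nondecreasing functions of $\hat\varphi$, and hence of $\varphi$. Since $\varphi\ge\hat\varphi$, Lemma~\ref{lem:implement} gives revenue at least $(1-\eps)(\Phi^*-\eta)/\gamma\ge(1-2\eps)\OPT-\eta$.
\end{proof}

\subsection{A Fixed Number of Bidders}\label{app:fixed}
\begin{proposition}
For finite supports, a profile attaining $\Phi^*$ can be computed in time $\poly(N)\prod_i(|\Theta^{(i)}|+1)$.
\end{proposition}
\begin{proof}
Consider the orderings of all types in which each bidder's types appear from highest to lowest. They are the monotone paths in a grid with $\prod_i(|\Theta^{(i)}|+1)$ points. Give the step that adds type $t$ the weight $f_tJ_t\big(\prod_{i\ne i(t)}(1-p_i)\big)$, where $p_i$ is the mass of bidder $i$'s types added so far. This weight depends only on the grid point and the step. The weight of a path is the objective value of the rule that serves the first realized type, so it is at most $\Phi^*$. Sorting the scores of an optimal monotone profile gives a path of weight at least $\Phi^*$. A longest path, together with the options that attain its weights, therefore gives an optimal profile.
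\end{proof}

\end{document}
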